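\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{stmaryrd}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\col}{\mathord{:}}
\newcommand{\Ahat}{\widehat{\mat{A}}}
\newcommand{\trunc}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Low-rank approximation from a single matrix--vector product\\ and a few rows and columns}
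\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sketch-based pivoting methods approximate a matrix from some of its rows and
columns, which they locate using matrix--vector products. We determine the
tradeoff between these two kinds of access. For every matrix and every
$b\geq1$, we use $b$ Gaussian products and $\bigO((k\log k)^{1+2/b})$ rows and
columns to obtain a spectral error no larger than the best rank-$k$ Frobenius
error divided by $\sqrt{k}$. In particular, one product suffices for a
$(1+\varepsilon)$-optimal low-rank approximation. Up to logarithmic factors,
no algorithm reaches this spectral error with fewer rows and columns, even if
it chooses its products adaptively. The upper bound rests on a rejection step
that allows a sketch to be recycled. The same step runs $k$ iterations of
randomly pivoted LU from $\bigO(\log k)$ products. We also show that the last
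iterate of randomly pivoted LU has error $\rho^{k-o(k)}$ when the singular
values decay as $\rho^k$.
\end{abstract}

\section{Introduction}

Cross and CUR approximations are built from a few rows and columns of a matrix
$\mat{A}\in\R^{m\times n}$. For a positive semidefinite matrix, good columns
can be found by looking at a small fraction of the
entries~\cite{MuscoWoodruff,BCW,CETW}. For a general matrix this is impossible,
as a matrix with one nonzero entry shows. Some global information is needed,
and it usually comes from a sketch $\mat{A}\mat{\Omega}$ with at least as many
columns as the target rank $k$~\cite{HMT,DongMartinsson}. These products often
dominate the cost. IterativeCUR~\cite{IterativeCUR} therefore recycles one
small sketch through all of its iterations, and it works well in experiments
with as few as five products. Recycling is hard to analyze because the
residual comes to depend on the sketch. Divan and Gilles~\cite{DivanGilles}
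analyze a sketched version of randomly pivoted LU (RPLU) that spends three
fresh products on each pivot, and they ask under what assumptions a recycled
sketch can be handled.

In this work, we show that a sketch of any size can be recycled, with no
assumption on the matrix, and we find the price of doing so. Let $\tau_k$ be
the Frobenius error of the best rank-$k$ approximation. We ask for an
approximation $\Ahat$ with
\begin{equation}
\label{eq:goal}
  \norm{\mat{A}-\Ahat}_2\leq\frac{\tau_k}{\sqrt{k}}.
\end{equation}
This is the accuracy that the randomized SVD guarantees with $\bigO(k)$
products~\cite{HMT}. Our main result
(Theorems~\ref{thm:upper} and~\ref{thm:lower}) is that, for $1\leq b\leq k/2$
and up to powers of $\log k$,
\[
  \text{with $b$ products, $k^{1+2/b}$ rows and columns are necessary and
  sufficient for~\eqref{eq:goal}.}
\]
The upper bound uses nonadaptive Gaussian products and does not depend on the
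dimensions or the condition number. The lower bound allows adaptive products
with both $\mat{A}$ and $\mat{A}^\top$. By truncating $\Ahat$, we obtain a
rank-$r$ approximation with Frobenius error at most $(1+\varepsilon)\tau_r$
from \emph{one} product and $\operatorname{poly}(r/\varepsilon)$ rows and
columns.

The closest earlier result is due to Shi and Woodruff~\cite{ShiWoodruff}, who
build on ridge leverage score sampling~\cite{CMM}. They find a
$(1+\varepsilon)$-optimal subspace in time
$\bigO(T(\mat{A})\log n+n\operatorname{poly}(r/\varepsilon))$, where
$T(\mat{A})$ is the cost of one product. Their products are chosen adaptively,
and their number grows with the dimension. Input-sparsity
algorithms~\cite{ClarksonWoodruff} instead need explicit access to every
nonzero entry. We know of no earlier relative-error guarantee for general
matrices that uses a bounded number of products and a dimension-independent
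number of rows and columns.

Two steps of the proof concern RPLU itself. First, $k$ iterations of exact
RPLU can be reproduced from a sketch with $\bigO(\log k)$ columns while reading
$\bigO(k)$ rows and columns. Second, when the singular values decay as
$\rho^k$, the last iterate of RPLU has error $\rho^{k-o(k)}$. The bound
in~\cite{DivanGilles} is $\bigO(k\rho^{k/2})$ for the best iterate, and
recovering the full exponent is another of the questions raised there.

Section~\ref{sec:background} fixes the notation and the access model.
Section~\ref{sec:recycling} shows how to recycle a sketch, and
Section~\ref{sec:rplu} gives the rates for RPLU. We prove the upper bound in
Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\section{Background}
\label{sec:background}

\subsection{Notation}

All matrices are real. We write $\mat{A}_{i,\col}$ for a row and
$\mat{A}_{\col,j}$ for a column, $\sigma_1\geq\sigma_2\geq\cdots$ for the
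singular values of $\mat{A}$, and $\trunc{\mat{A}}{r}$ for a rank-$r$ truncated
SVD. The spectral and Frobenius norms are $\norm{\cdot}_2$ and
$\norm{\cdot}_F$, and $\ip{\cdot,\cdot}$ is the Frobenius inner product. By the
Eckart--Young theorem,
\[
  \tau_r:=\norm{\mat{A}-\trunc{\mat{A}}{r}}_F
  =\Bigl(\sum_{j>r}\sigma_j^2\Bigr)^{1/2}
  =\min_{\rank\mat{B}\leq r}\norm{\mat{A}-\mat{B}}_F.
\]
A Gaussian matrix has independent standard normal entries, and
$\operatorname{Exp}(w)$ is the exponential distribution with rate $w$.
Logarithms are natural unless a base is shown.

\subsection{Access model}

A \emph{product} returns $\mat{A}x$ or $\mat{A}^\top x$ for a chosen vector
$x$. A \emph{read} returns one chosen row or column of $\mat{A}$. We count them
separately because, for a dense matrix given by a formula for its entries, a
product costs $mn$ evaluations and a read costs $m$ or $n$. Arithmetic is
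exact, and dense factorizations are charged their usual operation counts.

\subsection{Algorithms}

\subsubsection*{Row draws}

We first describe our algorithms using an idealized operation. Let $\mat{B}$ be
an approximation that has already been computed, and put
\[
  \mat{R}:=\mat{A}-\mat{B},\qquad
  w_i:=\norm{\mat{R}_{i,\col}}_2^2,\qquad
  W:=\norm{\mat{R}}_F^2.
\]
A \emph{draw} from $\mat{R}$ returns an index $i$ with probability $w_i/W$, the
row $\mat{R}_{i,\col}$, and an independent \emph{waiting time}
$T\sim\operatorname{Exp}(W)$. The waiting times will be used to estimate $W$.
If $W=0$, the algorithm stops and returns $\mat{B}=\mat{A}$, and we regard all
of its later residuals as zero. A \emph{drawing algorithm} is a randomized
algorithm that accesses $\mat{A}$ only through draws and reads.

A \emph{pivot draw} is a draw followed by the choice of a column index $j$ with
probability $\mat{R}_{ij}^2/w_i$. The pair $(i,j)$ then has probability
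$\mat{R}_{ij}^2/W$, and the index $j$ has probability
$\norm{\mat{R}_{\col,j}}_2^2/W$.

\subsubsection*{Randomly pivoted LU}

RPLU~\cite{GillesWilber} starts from $\mat{A}^{(0)}=\mat{A}$. It obtains
$(i,j)$ by a pivot draw from $\mat{A}^{(\ell)}$ and sets
\[
  \mat{A}^{(\ell+1)}
  =\mat{A}^{(\ell)}
  -\frac{\mat{A}^{(\ell)}_{\col,j}\mat{A}^{(\ell)}_{i,\col}}
        {\mat{A}^{(\ell)}_{ij}}.
\]
It is a drawing algorithm that uses one draw and one column per iteration. Each
iteration lowers the rank of a nonzero residual by one, and the approximant
$\Ahat^{(\ell)}:=\mat{A}-\mat{A}^{(\ell)}$ has rank at most $\ell$. We
abbreviate $F_\ell:=\norm{\mat{A}^{(\ell)}}_F^2$.

\subsection{A determinant bound}

Let $e_s$ be the elementary symmetric polynomial of degree $s$. The following
inequality appears in the proof of~\cite[Theorem~4.1]{DivanGilles}.

\begin{lemma}[Product of residual norms]
\label{lem:product}
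For every $s\geq1$, RPLU satisfies
$\E[F_0F_1\cdots F_{s-1}]\leq(s!)^2\,e_s(\sigma_1^2,\sigma_2^2,\ldots)$.
\end{lemma}

\begin{proof}
The product of $s$ successive pivots is, up to sign, the minor
$\det\mat{A}_{I,J}$ on their rows and columns. A pivot path therefore has
probability $(\det\mat{A}_{I,J})^2/(F_0\cdots F_{s-1})$. At most $(s!)^2$ paths
share the sets $I$ and $J$, and the squared minors of order $s$ sum to
$e_s(\sigma_1^2,\sigma_2^2,\ldots)$ by the Cauchy--Binet formula.
\end{proof}

\section{Recycling a sketch}
\label{sec:recycling}

Let $\mat{\Omega}\in\R^{n\times b}$ be Gaussian and let
$\mat{Y}=\mat{A}\mat{\Omega}$. The sketch
$\mat{R}\mat{\Omega}=\mat{Y}-\mat{B}\mat{\Omega}$ of any residual is then
available without further products. If $\mat{B}$ was chosen using $\mat{Y}$,
however, this sketch need not estimate the row norms of $\mat{R}$.

Our remedy is to use the sketch only to propose rows. Once a proposed row has
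been read, its true residual norm is known, and a rejection step can cancel the
influence of the sketch. Algorithm~\ref{alg:draw} does this with an
oversampling parameter $M$.

\begin{algorithm}[H]
\caption{A draw from a recycled sketch}
\label{alg:draw}
\begin{algorithmic}[1]
\Require Approximation $\mat{B}$, matrices $\mat{\Omega}$ and
$\mat{Y}=\mat{A}\mat{\Omega}$, parameter $M$
\State $\widehat w_i\gets\norm{(\mat{Y}-\mat{B}\mat{\Omega})_{i,\col}}_2^2/b$
for all $i$,\quad $\widehat W\gets\sum_i\widehat w_i$,\quad $T\gets0$
\State \textbf{if} $\widehat W=0$ \textbf{then} stop and report a zero residual
\Loop
  \State Add an independent $\operatorname{Exp}(M\widehat W)$ variable to $T$
  \State Sample $i$ with probability $\widehat w_i/\widehat W$
  \Comment{Propose a row}
  \State Read $\mat{A}_{i,\col}$, and form $\mat{R}_{i,\col}$ and $w_i$
  \State With probability $\min\{1,w_i/(M\widehat w_i)\}$,
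  \textbf{return} $i$, $\mat{R}_{i,\col}$, $T$
  \Comment{Otherwise reject}
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Sketch recycling]
\label{thm:recycling}
Consider a drawing algorithm that makes at most $N$ draws. Let $b\geq1$ and
$0<\delta<1$, and set
\[
  M:=\e\,(N/\delta)^{2/b}.
\]
Replace every draw by Algorithm~\ref{alg:draw}, always with the same Gaussian
$\mat{\Omega}\in\R^{n\times b}$, and abort as soon as the total number of
rejections exceeds $NM/\delta$. For every $\mat{A}$, the exact and recycled
algorithms can be coupled so that their draws and outputs agree with
probability at least $1-2\delta$. The recycled draws read at most $3NM$ rows in
expectation, and never more than $2NM/\delta$.
\end{theorem}

\begin{proof}
For each draw number $t\leq N$ and each row $i$, let $\mathcal{P}_{t,i}$ be a
Poisson process of unit intensity on $[0,\infty)^2$. Call the two coordinates
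of a point its \emph{time} and its \emph{height}. Take these processes
independent of one another, of $\mat{\Omega}$, and of the algorithm's other
random choices. The two runs share those other choices.

We realize the $t$th exact draw by returning the row and time of the earliest
point, over all $i$, of $\mathcal{P}_{t,i}$ with height at most $w_i$. Such
points arrive in row $i$ at rate $w_i$, so this is the correct distribution. We
realize the $t$th recycled draw by visiting the points of height at most
$M\widehat w_i$ in order of time, and accepting the first one whose height is
also at most $w_i$. The visited points arrive in row $i$ at rate
$M\widehat w_i$ and have uniform heights, so this is Algorithm~\ref{alg:draw}.

Run the exact algorithm to completion. This entire run is independent of
$\mat{\Omega}$. In the rest of the proof, $w$ and $\widehat w$ refer to its
residuals. Let $\mathcal{G}$ be the event that every exact draw from a nonzero
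residual returns a row $i$ with $w_i\leq M\widehat w_i$. Each returned row is a
nonzero vector independent of $\mat{\Omega}$, so $b\widehat w_i/w_i$ has the
$\chi^2_b$ distribution. Markov's inequality gives
\[
  \Prob(\chi_b^2<b/M)
  \leq\e^{b/2}\,\E\,\e^{-M\chi_b^2/2}
  =\Bigl(\frac{\e}{1+M}\Bigr)^{b/2}
  \leq\frac{\delta}{N}.
\]
Hence $\Prob(\mathcal{G})\geq1-\delta$.

On $\mathcal{G}$, the two runs agree unless the recycled one aborts. Indeed,
suppose that they agree before draw $t$. If the residual is zero, both stop.
Otherwise, the point selected by the exact draw has height at most
$M\widehat w_i$, and every earlier point fails the acceptance test. The
recycled draw therefore accepts the same point.

Let $\nu_t$ count the points that precede the $t$th exact waiting time and have
height in $(w_i,M\widehat w_i]$, with $\nu_t=0$ if the run has stopped. On
$\mathcal{G}$, the number of rejections is at most $\nu:=\sum_t\nu_t$.
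Condition on $\mat{\Omega}$ and on the run before draw $t$. The points with
these heights are independent of the waiting time, which has mean $1/W$, so the
conditional mean of $\nu_t$ is at most $M\widehat W/W$. The residual is
independent of $\mat{\Omega}$, so $\widehat W/W$ has mean one. Thus
$\E\nu\leq NM$ and $\Prob(\nu>NM/\delta)\leq\delta$, which proves the first
claim.

There are at most $N$ acceptances and at most $NM/\delta+1$ rejections. The
expected number of rejections is at most
$\E\nu+\delta(NM/\delta+1)\leq2NM+1$. Both bounds on the number of rows now
follow from $N+1\leq NM$.
\end{proof}

Ordinary rejection sampling would require $w_i\leq M\widehat w_i$ for all $m$
rows, and hence a value of $M$ that grows with $m$. The coupling needs this
inequality only for the $N$ rows that the exact algorithm selects. Applying the
theorem to RPLU, with $N=k$ and $M\leq\e^2$, gives the following.

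\begin{corollary}[RPLU with a recycled sketch]
\label{cor:recycled-rplu}
Given one Gaussian sketch with $b\geq2\log(k/\delta)$ columns, we can generate
$k$ pivots whose joint distribution is within total variation distance
$2\delta$ of that of exact RPLU. This reads at most $k$ columns and, in
expectation, at most $23k$ rows.
\end{corollary}

For $k=1000$ and $\delta=0.01$, this takes $24$ products, whereas the scheme
of~\cite{DivanGilles} takes $3000$. Rejection sampling has been used for pivot
selection in~\cite{ETW,GillesWilber}, with proposals that are guaranteed to
dominate the target, and the Poisson construction is classical
thinning~\cite{LewisShedler}. The principle that randomness can be reused if
the output does not reveal it is familiar from adversarially robust
streaming~\cite{BJWY}.

\section{Convergence rates for randomly pivoted LU}
\label{sec:rplu}

Our main algorithm needs a starting approximation whose error is within a
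polynomial factor of $\tau_k$, however large $\norm{\mat{A}}_F/\tau_k$ may be.
After $k$ iterations, RPLU satisfies $\E F_k\leq4^k\tau_k^2$~\cite{GillesWilber},
and the factor $4^k$ is sharp~\cite{ColbrookStepaniants}. Oversampling removes
this exponential loss.

\begin{theorem}[Oversampled RPLU]
\label{thm:rplu}
Let $0\leq r\leq k$, and set $q:=k-r+1$ and
$\Gamma:=\bigl(((k+1)!)^2/q!\bigr)^{1/q}$. Then
\[
  \E\min_{r\leq\ell\leq k}F_\ell\leq\Gamma\tau_r^2,
  \qquad
  \E F_k\leq\e^{(\log q)^2}\,\Gamma\tau_r^2.
\]
\end{theorem}

\begin{proof}
If $\rank\mat{A}\leq k$, then $F_k=0$. Otherwise $F_\ell\geq\tau_\ell^2>0$ for
all $\ell\leq k$, because $\Ahat^{(\ell)}$ has rank at most $\ell$. In an
increasing sequence of positive integers, the $\ell$th term is at least $\ell$.
Hence
\[
  e_{k+1}(\sigma_1^2,\sigma_2^2,\ldots)
  \leq\tau_0^2\cdots\tau_{r-1}^2\,
      e_q(\sigma_{r+1}^2,\sigma_{r+2}^2,\ldots)
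  \leq\tau_0^2\cdots\tau_{r-1}^2\,\frac{\tau_r^{2q}}{q!}.
\]
Let $P_s:=F_{k-s+1}\cdots F_k$ be the product of the last $s$ squared errors.
Apply Lemma~\ref{lem:product} with $s=k+1$, and use $F_\ell\geq\tau_\ell^2$ for
$\ell<r$. This gives
\begin{equation}
\label{eq:last-product}
  \E P_q\leq(\Gamma\tau_r^2)^q.
\end{equation}
The minimum is at most $P_q^{1/q}$, so the first claim follows from Jensen's
inequality.

For $2\leq s\leq q$, define
\[
  X_s:=\frac{P_s}{F_{k-s+1}^s}=\frac{P_{s-1}^s}{P_s^{s-1}}.
\]
Apply Lemma~\ref{lem:product} conditionally, with $\mat{A}^{(k-s+1)}$ as the
starting matrix. Since $e_s\leq e_1^s/s!$ for nonnegative arguments, we obtain
$\E X_s\leq s!\leq s^{s-1}$. Moreover,
$X_s^{1/(s(s-1))}=P_{s-1}^{1/(s-1)}/P_s^{1/s}$, so a telescoping product gives
\[
  F_k=P_1=P_q^{1/q}\prod_{s=2}^qX_s^{1/(s(s-1))}.
\]
The exponents on the right sum to one. By H\"older's inequality
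and~\eqref{eq:last-product},
\[
  \E F_k\leq\Gamma\tau_r^2\prod_{s=2}^qs^{1/s}
  \leq\e^{(\log q)^2}\,\Gamma\tau_r^2.
  \qedhere
\]
\end{proof}

The cancellation of the first $r$ factors comes from the analyses of randomly
pivoted QR and Cholesky by Deshpande and Vempala~\cite{DeshpandeVempala} and by
Epperly~\cite{Epperly}. For those methods the error decreases at each step. For
LU it may grow, and the second half of the proof controls this growth with the
weights from Wilkinson's analysis of complete pivoting~\cite{Wilkinson}.

\begin{corollary}[Geometric rate for the last iterate]
\label{cor:geometric}
Suppose that $\sigma_j\leq C\rho^{j-1}$ with $0<\rho<1$. There is a constant
$c_\rho$, depending only on $\rho$, such that for all $k\geq2$,
\[
  \E\norm{\mat{A}^{(k)}}_F^2\leq C^2\rho^{2k}\,\e^{c_\rho\sqrt{k\log k}}.
\]
\end{corollary}

\begin{proof}
Take $q=\lceil\sqrt{k\log k}\,\rceil$ in Theorem~\ref{thm:rplu}. Then
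$\log\Gamma\leq2(k+1)\log(k+1)/q$ and
$\tau_r^2\leq C^2\rho^{2k-2q}/(1-\rho^2)$.
\end{proof}

\section{Near-optimal approximation from few products}
\label{sec:upper}

By Theorem~\ref{thm:recycling}, it is enough to find a drawing algorithm that
attains~\eqref{eq:goal} with $\bigO(k\log k)$ draws and reads. We start from
RPLU and improve its output in two stages. Throughout this section,
$2\leq k\leq\min\{m,n\}$. We make no attempt to optimize constants.

\subsection{Refinement in the Frobenius norm}

Let $\mat{B}$ have rank at most $2k$, with residual $\mat{R}\neq\mat{0}$. Make
$8k$ pivot draws from $\mat{R}$ and read the selected columns
$j_1,\ldots,j_{8k}$. Let $\mat{Q}\in\R^{m\times q}$ be an orthonormal basis for
the span of the vectors $\mat{R}_{\col,j_a}$ and the columns of $\mat{B}$, so
that $1\leq q\leq10k$. Next, sample and read $320k$ independent rows $i_a$ with
probabilities $p_i:=\norm{\mat{Q}_{i,\col}}_2^2/q$. Define
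\[
  \mat{D}:=\mat{B}+\frac{1}{320k}\sum_{a=1}^{320k}
  \frac{\mat{Q}\,(\mat{Q}_{i_a,\col})^\top\mat{R}_{i_a,\col}}{p_{i_a}},
  \qquad
  \operatorname{Refine}(\mat{B}):=\trunc{\mat{D}}{k}.
\]
This is one round of adaptive column sampling~\cite{FKV,DRVW}. The projection
onto the sampled columns would normally cost $q$ products, and we replace it by
leverage score sampling of rows, as in~\cite{DMM}.

\begin{lemma}[Frobenius refinement]
\label{lem:refine}
If $\rank\mat{B}\leq2k$, then
\[
  \E\norm{\mat{A}-\operatorname{Refine}(\mat{B})}_F^2
  \leq2\tau_k^2+\tfrac12\norm{\mat{A}-\mat{B}}_F^2.
\]
\end{lemma}

\begin{proof}
Let $\mat{V}\in\R^{n\times k}$ hold the leading right singular vectors of
$\mat{A}$, and let $\pi_j:=\norm{\mat{R}_{\col,j}}_2^2/W$. The matrix
\[
  \mat{Z}:=\Bigl(\mat{B}\mat{V}+\frac1{8k}\sum_{a=1}^{8k}
  \frac{\mat{R}_{\col,j_a}\mat{V}_{j_a,\col}}{\pi_{j_a}}\Bigr)\mat{V}^\top
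\]
has rank at most $k$, and its columns lie in the range of $\mat{Q}$. The terms
of the sum are independent, with mean $\mat{R}\mat{V}$ and mean squared
Frobenius norm at most $kW$. Therefore
\[
  \E\norm{\mat{A}-\mat{Z}}_F^2
  =\tau_k^2+\E\norm{\mat{A}\mat{V}\mat{V}^\top-\mat{Z}}_F^2
  \leq\tau_k^2+W/8.
\]
Put $\mat{P}:=\mat{Q}\mat{Q}^\top$ and
$\Delta:=\norm{\mat{D}-\mat{P}\mat{A}}_F$. Given $\mat{Q}$, the terms of the
sum defining $\mat{D}$ are independent, with mean $\mat{P}\mat{R}$ and mean
squared Frobenius norm at most $qW$. Since
$\mat{B}+\mat{P}\mat{R}=\mat{P}\mat{A}$, we get $\E\Delta^2\leq W/32$.

Write $\mat{B}':=\trunc{\mat{D}}{k}$. Its columns also lie in the range of
$\mat{Q}$, and $\norm{\mat{D}-\mat{B}'}_F\leq\norm{\mat{D}-\mat{Z}}_F$. The
triangle inequality gives
$\norm{\mat{P}\mat{A}-\mat{B}'}_F\leq\norm{\mat{P}\mat{A}-\mat{Z}}_F+2\Delta$.
Using the Pythagorean theorem twice,
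\[
  \norm{\mat{A}-\mat{B}'}_F^2
  \leq\norm{\mat{A}-\mat{P}\mat{A}}_F^2
      +2\norm{\mat{P}\mat{A}-\mat{Z}}_F^2+8\Delta^2
  \leq2\norm{\mat{A}-\mat{Z}}_F^2+8\Delta^2.
\]
The expectation of the right-hand side is at most $2\tau_k^2+W/2$.
\end{proof}

\subsection{Correction in the spectral norm}

The next step approximates the residual itself by a sampled ridge regression.
It uses a standard estimate from the theory of ridge leverage score
sampling~\cite{CMM}, which we prove in Appendix~\ref{app:sampling}.

\begin{lemma}[Row sampling estimate]
\label{lem:sampling}
Let $\mat{H}$ be a matrix and $p$ a probability vector with
$p_i\geq\norm{\mat{H}_{i,\col}}_2^2/\Phi$ for all $i$, where $\Phi>0$. Let
$\kappa\geq1$, $\lambda:=\Phi/\kappa$, $0<\delta<1$, and
$s\geq10\kappa\log(16\kappa/\delta)$. Let $\mat{S}$ select $s$ independent rows
distributed according to $p$, scaling row $i$ by $(sp_i)^{-1/2}$. With
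probability at least $1-\delta$,
\[
  \tfrac12(\mat{H}^\top\mat{H}+\lambda\mat{I})
  \preceq(\mat{S}\mat{H})^\top\mat{S}\mat{H}+\lambda\mat{I}
  \preceq\tfrac32(\mat{H}^\top\mat{H}+\lambda\mat{I}).
\]
\end{lemma}

Given $\mat{B}$ with residual $\mat{R}\neq\mat{0}$ and a parameter
$\kappa\geq1$, let $s:=\lceil40\kappa\log(6400\kappa)\rceil$. Make $s$ pivot
draws from $\mat{R}$, with column indices $j_a$ and waiting times $T_a$. Read
these columns and define $\mat{C}\in\R^{m\times s}$ by
\[
  \widetilde W:=\frac{s}{T_1+\cdots+T_s},\qquad
  \mat{C}_{\col,a}:=\sqrt{\frac{\widetilde W}{s}}\,
  \frac{\mat{R}_{\col,j_a}}{\norm{\mat{R}_{\col,j_a}}_2}.
\]
Next, select and read $s$ independent rows. For each one, a fair coin decides
between making a draw from $\mat{R}$ and choosing $i$ with probability
$\norm{\mat{C}_{i,\col}}_2^2/\widetilde W$. Let $\mat{S}$ select these rows,
scaling row $i$ by $(s\widetilde p_i)^{-1/2}$, where
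\[
  \widetilde p_i:=
  \frac{\norm{\mat{R}_{i,\col}}_2^2+\norm{\mat{C}_{i,\col}}_2^2}{2\widetilde W}.
\]
With $\lambda:=\widetilde W/\kappa$, define
\[
  \mat{X}:=\bigl((\mat{S}\mat{C})^\top\mat{S}\mat{C}+\lambda\mat{I}\bigr)^{-1}
  (\mat{S}\mat{C})^\top\mat{S}\mat{R},
  \qquad
  \operatorname{Correct}(\mat{B},\kappa):=\mat{B}+\mat{C}\mat{X}.
\]

\begin{lemma}[Spectral correction]
\label{lem:correct}
With probability at least $0.97$,
\[
  \norm{\mat{A}-\operatorname{Correct}(\mat{B},\kappa)}_2^2
  \leq\frac{120}{\kappa}\norm{\mat{A}-\mat{B}}_F^2.
\]
\end{lemma}

\begin{proof}
Let $\theta:=\widetilde W/W$. Its reciprocal is the mean of $s$ independent
$\operatorname{Exp}(1)$ variables. By the Chernoff bound, $1/2\leq\theta\leq2$
except with probability $2\e^{-s/6}\leq0.01$.

Apply Lemma~\ref{lem:sampling} to $\mat{R}^\top$ with $\Phi=W$. The sampled
matrix is $\theta^{-1/2}\mat{C}^\top$. Thus, except with probability $0.01$, we
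have $\theta^{-1}(\mat{C}\mat{C}^\top+\lambda\mat{I})\succeq\mat{R}\mat{R}^\top/2$.
Fix $\mat{C}$ and $\theta$ for which both events hold, so that
\begin{equation}
\label{eq:columns}
  \mat{R}\mat{R}^\top\preceq4(\mat{C}\mat{C}^\top+\lambda\mat{I}).
\end{equation}

The rows are selected with probabilities
\[
  p_i=\frac{\theta\norm{\mat{R}_{i,\col}}_2^2+\norm{\mat{C}_{i,\col}}_2^2}
           {2\widetilde W}
  \in[\widetilde p_i/2,\,2\widetilde p_i].
\]
Lemma~\ref{lem:sampling} therefore applies to $\mat{H}:=[\mat{R}\ \ \mat{C}]$
with $\Phi=4\widetilde W$ and with $4\kappa$ in place of $\kappa$. Scaling by
$\widetilde p_i$ instead of $p_i$ costs a factor of two on each side. Except
with probability $0.01$,
\begin{equation}
\label{eq:rows}
  \tfrac14(\mat{H}^\top\mat{H}+\lambda\mat{I})
  \preceq(\mat{S}\mat{H})^\top\mat{S}\mat{H}+\lambda\mat{I}
  \preceq3(\mat{H}^\top\mat{H}+\lambda\mat{I}).
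\end{equation}

Let $z$ be any unit vector, and define
\[
  f(x):=\norm{\mat{R}z-\mat{C}x}_2^2+\lambda(1+\norm{x}_2^2),\qquad
  g(x):=\norm{\mat{S}(\mat{R}z-\mat{C}x)}_2^2+\lambda(1+\norm{x}_2^2).
\]
Evaluating~\eqref{eq:rows} at the vector $(z,-x)$ gives $f/4\leq g\leq3f$. The
minimizer of $g$ is $\mat{X}z$, while~\eqref{eq:columns} gives
\[
  \min_xf(x)
  =\lambda+\lambda z^\top\mat{R}^\top
   (\mat{C}\mat{C}^\top+\lambda\mat{I})^{-1}\mat{R}z
  \leq5\lambda.
\]
Hence
$\norm{(\mat{R}-\mat{C}\mat{X})z}_2^2\leq f(\mat{X}z)\leq12\min_xf(x)
\leq60\lambda\leq120W/\kappa$.
\end{proof}

\subsection{The complete algorithm}

Algorithm~\ref{alg:main} combines the three stages.

\begin{algorithm}[H]
\caption{Refined RPLU, stated as a drawing algorithm}
\label{alg:main}
\begin{algorithmic}[1]
\Require Rank parameter $k$
\State Run $2k$ iterations of RPLU. Let $T_\ell$ be the waiting time of the
draw from $\mat{A}^{(\ell)}$.
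\State $\mat{B}_0\gets\Ahat^{(\ell_*)}$, where $\ell_*$ maximizes $T_\ell$ over
$0\leq\ell<2k$
\State $J\gets25+\lceil5\log_2k\rceil$
\For{$t=1,\ldots,J$}
  \State $\mat{B}_t\gets\operatorname{Refine}(\mat{B}_{t-1})$
\EndFor
\State \Return $\Ahat=\operatorname{Correct}(\mat{B}_J,\,60000k)$ in factored
form
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Approximation from $b$ products]
\label{thm:upper}
Let $\mat{A}\in\R^{m\times n}$, $2\leq k\leq\min\{m,n\}$, and $1\leq b\leq k$.
Run Algorithm~\ref{alg:main} with a recycled sketch as in
Theorem~\ref{thm:recycling}, taking $\delta=0.01$. It uses $b$ products with
independent Gaussian vectors and reads $\bigO((k\log k)^{1+2/b})$ rows and
columns. With probability at least $0.9$, it returns a matrix $\Ahat$ of rank
$\bigO(k\log k)$ such that
\[
  \norm{\mat{A}-\Ahat}_2\leq\frac{\tau_k}{\sqrt{k}}.
\]
The remaining work is $\bigO((m+n)k^{2+2/b}\log^3k)$ operations. All implied
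constants are absolute.
\end{theorem}

\begin{proof}
We first consider exact draws. If $\rank\mat{A}<2k$, the algorithm stops during
the first stage and returns $\mat{A}$. Assume otherwise. Apply
Theorem~\ref{thm:rplu} with $r=k$ and last index $2k-1$, for which
\[
  \Gamma=\bigl((2k)!\bigr)^{1/k}\bigl((2k)!/k!\bigr)^{1/k}\leq(2k)^3.
\]
By Markov's inequality, except with probability $0.01$, some $\ell_0<2k$ has
$F_{\ell_0}\leq800k^3\tau_k^2$.

Each product $F_\ell T_\ell$ has the $\operatorname{Exp}(1)$ distribution. By a
union bound, all $2k$ of them lie in $[1/(200k),200k]$ except with probability
$0.02$. When both events hold, the inequality $T_{\ell_*}\geq T_{\ell_0}$ gives
\[
  \norm{\mat{A}-\mat{B}_0}_F^2=F_{\ell_*}
  \leq(200k)^2F_{\ell_0}\leq2^{25}k^5\tau_k^2\leq2^J\tau_k^2.
\]
Condition on such an outcome of the first stage. Iterating
Lemma~\ref{lem:refine} yields
\[
  \E\norm{\mat{A}-\mat{B}_J}_F^2
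  \leq4\tau_k^2+2^{-J}\norm{\mat{A}-\mat{B}_0}_F^2\leq5\tau_k^2.
\]
Thus $\norm{\mat{A}-\mat{B}_J}_F^2\leq500\tau_k^2$ except with probability
$0.01$. Lemma~\ref{lem:correct} then gives
$\norm{\mat{A}-\Ahat}_2^2\leq\tau_k^2/k$ except with probability $0.03$. These
failure probabilities sum to $0.07$, and recycling adds at most $0.02$.

The algorithm makes at most $N=2k+8kJ+2s$ draws, where $s=\bigO(k\log k)$ is
the sample size in the last stage. Hence $N=\bigO(k\log k)$. There are
$\bigO(N)$ other reads, and the output has rank at most $2k+s$. By
Theorem~\ref{thm:recycling}, the draws read $\bigO(N^{1+2/b})$ rows.

Every draw is made with an approximation of rank at most $2k$, so each proposal
costs $\bigO(m+nk)$ operations. The first stage and each refinement cost a
further $\bigO((m+n)k^2)$ operations, including the updates of the sketch. The
last stage costs $\bigO((m+n)s^2+s^3)$. Adding these costs and using $k\leq n$
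proves the operation count.
\end{proof}

At every stage, the column and row spaces of the approximation lie in the spans
of the selected columns and rows of $\mat{A}$. The output is therefore a CUR
approximation on $\bigO(k\log k)$ rows and columns, and the rejected rows need
not be stored. Truncating it gives near-optimal approximations of prescribed
rank.

\begin{corollary}[Relative-error approximation]
\label{cor:truncation}
If $\Ahat$ satisfies~\eqref{eq:goal}, then for every $r\leq k$,
\[
  \norm{\mat{A}-\trunc{\Ahat}{r}}_2\leq\sigma_{r+1}+\frac{2\tau_k}{\sqrt{k}},
  \qquad
  \norm{\mat{A}-\trunc{\Ahat}{r}}_F\leq\tau_r+\sqrt{\frac{8r}{k}}\,\tau_k.
\]
In particular, let $r\geq1$, $0<\varepsilon\leq1$, and
$k=\lceil8r/\varepsilon^2\rceil$. One Gaussian product and
$\bigO(k^3\log^3k)$ reads give, with probability at least $0.9$, a matrix of
rank at most $r$ with Frobenius error at most $(1+\varepsilon)\tau_r$. With
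$\lceil\log k\rceil$ products, $\bigO(k\log k)$ reads suffice.
\end{corollary}

\begin{proof}
Put $\mat{E}:=\Ahat-\mat{A}$ and $\mat{Z}:=\trunc{\Ahat}{r}$. Weyl's inequality
gives $\norm{\Ahat-\mat{Z}}_2\leq\sigma_{r+1}+\norm{\mat{E}}_2$, and the first
bound follows. For the second, expand both sides of
$\norm{\Ahat-\mat{Z}}_F^2\leq\norm{\Ahat-\trunc{\mat{A}}{r}}_F^2$. Since
$\mat{Z}-\trunc{\mat{A}}{r}$ has rank at most $2r$, we obtain
\[
  \norm{\mat{A}-\mat{Z}}_F^2-\tau_r^2
  \leq2\ip{\mat{E},\mat{Z}-\trunc{\mat{A}}{r}}
  \leq2\sqrt{2r}\,\norm{\mat{E}}_2\bigl(\norm{\mat{A}-\mat{Z}}_F+\tau_r\bigr).
\]
Hence $\norm{\mat{A}-\mat{Z}}_F-\tau_r\leq\sqrt{8r}\,\norm{\mat{E}}_2$. The
last two claims follow from Theorem~\ref{thm:upper}, or by reading the whole
matrix if $k>\min\{m,n\}$.
\end{proof}

Taking $r=k$ gives a rank-$k$ approximation with Frobenius error at most
$4\tau_k$. It attains the optimal convergence rate under every kind of singular
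value decay.

\section{A matching lower bound}
\label{sec:lower}

The factor $k^{2/b}$ entered through the lower tail of a $\chi_b^2$ variable.
The following picture suggests that it cannot be avoided. Among $k$ orthonormal
rows, one typically has a squared sketch norm of order $k^{-2/b}$. It looks
like a row whose true squared norm is that small, and about $k^{1+2/b}$ such
rows can be added before $\tau_k^2/k$ reaches one. We now turn this picture
into a lower bound for all algorithms.

\begin{theorem}[Lower bound on the number of reads]
\label{thm:lower}
There is an absolute constant $c>0$ with the following property. Let
$1\leq b\leq k/2$, $\Lambda\geq1$, and $m,n\geq k^{1+2/b}$. Suppose that a
randomized algorithm makes at most $b$ products and $K$ reads, chosen
adaptively and in any order. Suppose also that, for every
$\mat{A}\in\R^{m\times n}$, it returns with probability at least $1/2$ a matrix
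$\Ahat$, of any rank, with
$\norm{\mat{A}-\Ahat}_2\leq\Lambda\tau_k/\sqrt{k}$. Then
\[
  K\geq\max\Bigl\{\frac k2,\ \frac{c\,k^{1+2/b}}{\Lambda^2b}\Bigr\}.
\]
\end{theorem}

The hard input is block diagonal, padded with zeros. It has $h$ independent
blocks of size $d:=2b+2$, of the form
\begin{equation}
\label{eq:blocks}
  \mat{A}_t=\mat{G}_t+\xi_tL\,u_tv_t^\top,\qquad t=1,\ldots,h.
\end{equation}
Here $\mat{G}_t$ is Gaussian, $u_t$ and $v_t$ are uniform unit vectors, and
$\xi_t$ is a Bernoulli variable with mean $p\in(0,1)$, all independent. We call
a block \emph{spiked} if $\xi_t=1$. We strengthen the algorithm by letting each
read reveal the entire block that it meets. The \emph{transcript} is the list
of all answers it receives. The next lemma shows that products alone can never
rule out a spike.

\begin{lemma}[Posterior probability of a spike]
\label{lem:posterior}
Run a deterministic algorithm that makes at most $b$ products on the
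input~\eqref{eq:blocks}. Conditional on the transcript, the variables
$\xi_1,\ldots,\xi_h$ are independent, and each unread block is spiked with
probability at least $p\eta$, where $\eta:=(1+L^2/b)^{-b/2}$.
\end{lemma}

Appendix~\ref{app:posterior} contains the proof. Spiked random matrices and
likelihood ratios were used for adaptive matrix--vector lower bounds
in~\cite{SAR}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first bound is a standard rank argument; compare~\cite{SWYZ}. Take a
Gaussian $k\times k$ matrix padded with zeros. Then $\tau_k=0$, so the matrix
must be recovered exactly. A read is a special product. If $b+K<k$, the
compression of the matrix to the orthogonal complements of the left and right
query vectors is still a nontrivial Gaussian matrix given the answers, and
exact recovery has probability zero. Thus $K\geq k-b\geq k/2$.

Put $\mu:=k^{2/b}$, and let $C_0$ be a sufficiently large absolute constant. If
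$\mu\leq C_0\Lambda^2b$, the second bound follows from the first once
$c\leq1/(2C_0)$. Assume therefore that $\mu>C_0\Lambda^2b$, which also gives
$k\geq\sqrt{\mu}>\sqrt{C_0}$. In~\eqref{eq:blocks}, choose
\[
  L^2:=\frac{b\mu}{800},\qquad
  h:=\Bigl\lfloor\frac{kL^2}{200\Lambda^2d^2}\Bigr\rfloor,\qquad
  p:=\frac{k}{2h}.
\]
The blocks fit in an $m\times n$ matrix, since $hd\leq k\mu$. Because
$d\leq4b$ and $C_0$ is large,
\[
  h\geq\frac{k\mu}{10^7\Lambda^2b}\geq4k,
  \qquad
  \eta\geq(\mu/400)^{-b/2}=\frac{20^b}{k}\geq\frac{20}{k}.
\]
It suffices to prove $K>h/4$, so suppose that $K\leq h/4$. By averaging, we may
fix the algorithm's random choices so that it succeeds with probability at
least $1/2$ on the random input.

Consider the three events
\[
  \sum_t\xi_t\leq k,\qquad
  \sum_t\norm{\mat{G}_t}_F^2\leq10hd^2,\qquad
  \max_t\norm{\mat{G}_t}_F\leq L/4.
\]
The first fails with probability at most $2/k\leq0.02$ by Chebyshev's
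inequality, and the second with probability at most $0.1$ by Markov's
inequality. For the third, use $\E\exp(\chi^2_{d^2}/4)=2^{d^2/2}$ and
$h\leq k\mu\leq\mu^{2b}$. Its failure probability is at most
\[
  h\,2^{d^2/2}\e^{-L^2/64}
  \leq\exp\bigl(b\,(2\log\mu+6b-\mu/51200)\bigr)\leq0.01,
\]
where the last step holds because $\mu>C_0b$ and $C_0$ is large.

On these events, the spikes have total rank at most $k$. Hence
$\tau_k^2\leq10hd^2$ and $\Lambda\tau_k/\sqrt{k}<L/4$. If the algorithm also
succeeds, the diagonal blocks $\Ahat_t$ of its output satisfy
\[
  \norm{\Ahat_t-\xi_tL\,u_tv_t^\top}_2<L/2.
\]
Define $\widehat\xi_t:=1$ if $\norm{\Ahat_t}_2>L/2$, and $\widehat\xi_t:=0$
otherwise. We have shown that
\begin{equation}
\label{eq:identify}
  \Prob\Bigl(\widehat\xi=\xi\ \text{ and }\ \sum_t\widehat\xi_t\leq k\Bigr)
  \geq0.5-0.13=0.37.
\end{equation}

On the other hand, $\widehat\xi$ is determined by the transcript. Whenever
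$\sum_t\widehat\xi_t\leq k$, at least $h-K-k\geq h/2$ unread blocks have
$\widehat\xi_t=0$. By Lemma~\ref{lem:posterior}, the conditional probability
that none of them is spiked is at most
\[
  (1-p\eta)^{h/2}\leq\e^{-k\eta/4}\leq\e^{-5}.
\]
This contradicts~\eqref{eq:identify}.
\end{proof}

Since $k^{2/b}\leq\e^2$ when $b\geq\log k$, the theorem with $\Lambda=1$ gives
$K=\Omega(k^{1+2/b}/\log k)$ for all $b\leq k/2$. This matches
Theorem~\ref{thm:upper} up to logarithmic factors. In particular,
\eqref{eq:goal} can be attained with $k(\log k)^{\bigO(1)}$ reads if and only if
$b=\Omega(\log k/\log\log k)$. The lower bound also covers IterativeCUR. With
a sketch of constant size and $\bigO(k)$ rows and columns, it cannot
attain~\eqref{eq:goal} on all inputs, even up to a constant factor.

\section{Conclusion}

A single product with a Gaussian vector is enough to locate the rows and
columns needed for a near-optimal low-rank approximation of any matrix. With
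$b$ products, the number of reads needed for the accuracy~\eqref{eq:goal} is
$k^{1+2/b}$, up to logarithmic factors. The same small-ball probability
produces the exponent in both bounds.

The recycling step has moderate constants and can be added to RPLU directly.
The constants in Algorithm~\ref{alg:main} are large, and we have not tested it
numerically or analyzed it in floating-point arithmetic. Our upper bounds rely
on rejection, so they do not cover greedy pivoting on a recycled sketch.

The tradeoff for the Frobenius norm alone is not settled. Applying
Theorem~\ref{thm:lower} with $\Lambda$ of order $\sqrt{k}$ shows that error
$\bigO(\tau_k)$ from one product requires $\Omega(k^2)$ reads, while
$\bigO(k^3\log^3k)$ suffice. For $b\geq2$, that argument gives only
$\Omega(k)$. We do not know whether a constant number of products and a nearly
linear number of reads are enough in this norm. We also do not know whether the
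factor $\e^{(\log q)^2}$ in Theorem~\ref{thm:rplu} can be replaced by a power
of $q$.

\appendix

\section{Proof of the row sampling estimate}
\label{app:sampling}

We use the matrix Bernstein inequality with intrinsic
dimension~\cite[Theorem~7.7.1]{Tropp}. Let $\mat{X}_a$ be independent symmetric
random matrices with mean zero and $\norm{\mat{X}_a}_2\leq L$. Let
$\mat{V}\succeq\sum_a\E\mat{X}_a^2$ and $v:=\norm{\mat{V}}_2>0$. Then, for
$t\geq\sqrt v+L/3$,
\[
  \Prob\Bigl(\lambda_{\max}\Bigl(\sum_a\mat{X}_a\Bigr)\geq t\Bigr)
  \leq\frac{4\tr\mat{V}}{v}\exp\Bigl(\frac{-t^2/2}{v+Lt/3}\Bigr).
\]

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Let $i_1,\ldots,i_s$ be the selected rows, and set
\[
  \mat{G}:=\mat{H}^\top\mat{H}+\lambda\mat{I},\qquad
  z_a:=\frac{\mat{G}^{-1/2}(\mat{H}_{i_a,\col})^\top}{\sqrt{p_{i_a}}},\qquad
  \mat{D}:=\E z_az_a^\top=\mat{G}^{-1/2}\mat{H}^\top\mat{H}\mat{G}^{-1/2}.
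\]
Then $\norm{z_a}_2^2\leq\Phi/\lambda=\kappa$, so $\tr\mat{D}\leq\kappa$. Also
$\mat{0}\preceq\mat{D}\preceq\mat{I}$. The matrices
$\mat{X}_a:=(z_az_a^\top-\mat{D})/s$ satisfy
\[
  \norm{\mat{X}_a}_2\leq\frac\kappa s,\qquad
  \sum_a\E\mat{X}_a^2\preceq\frac\kappa s\mat{D}.
\]
Let $\mat{D}'$ be obtained by raising the largest eigenvalue of $\mat{D}$ to
one, and take $\mat{V}:=\kappa\mat{D}'/s$. Then $v=L=\kappa/s$ and
$\tr\mat{V}/v\leq2\kappa$. The value $t=1/2$ is admissible because
$s\geq10\kappa$. Applying the inequality to $\mat{X}_a$ and to $-\mat{X}_a$
gives
\[
  \Prob\Bigl(\norm[\Big]{\sum_a\mat{X}_a}_2\geq\frac12\Bigr)
  \leq16\kappa\exp\Bigl(-\frac{3s}{28\kappa}\Bigr)\leq\delta.
\]
The lemma follows from the identity
$(\mat{S}\mat{H})^\top\mat{S}\mat{H}+\lambda\mat{I}
=\mat{G}^{1/2}(\mat{I}+\sum_a\mat{X}_a)\mat{G}^{1/2}$.
\end{proof}

\section{Proof of the posterior estimate}
\label{app:posterior}

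\begin{proof}[Proof of Lemma~\ref{lem:posterior}]
A product with a block diagonal matrix amounts to one product with each block.
The transcript is therefore equivalent to a sequence of scalar measurements
$y_a=\ip{\mat{Z}_a,\mat{A}}$, where each $\mat{Z}_a$ is supported on a single
block. Both $\mat{Z}_a$ and the decision to stop depend only on the earlier
answers. By applying Gram--Schmidt within each block and discarding redundant
measurements, we may assume that the $\mat{Z}_a$ are orthonormal.

Fix the spikes $\mat{S}_t:=\xi_tL\,u_tv_t^\top$, and let $\mat{S}$ be the block
diagonal matrix they form. Given the earlier answers, $y_a$ is normal with mean
$\ip{\mat{Z}_a,\mat{S}}$ and variance one. Let $\Pi_t$ be the orthogonal
projector onto the span of the measurement matrices in block $t$. The
likelihood of the transcript, relative to its likelihood when
$\mat{S}=\mat{0}$, is
\[
  \prod_a\exp\Bigl(y_a\ip{\mat{Z}_a,\mat{S}}
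     -\tfrac12\ip{\mat{Z}_a,\mat{S}}^2\Bigr)
  =\prod_{t=1}^h\exp\Bigl(\ip{\Pi_t\mat{A}_t,\mat{S}_t}
     -\tfrac12\norm{\Pi_t\mat{S}_t}_F^2\Bigr).
\]
Here $\Pi_t$ and $\Pi_t\mat{A}_t$ are determined by the transcript. The prior
and the likelihood both factor over the blocks, so the posterior does too. By
Bayes' rule, block $t$ is spiked with posterior probability
$p\zeta_t/(1-p+p\zeta_t)$, where
\[
  \zeta_t:=\E_{u,v}\exp\Bigl(L\ip{\Pi_t\mat{A}_t,uv^\top}
     -\tfrac{L^2}2\norm{\Pi_t(uv^\top)}_F^2\Bigr)
\]
and $u,v$ are fresh independent uniform unit vectors. Since $\eta\leq1$, it
remains to show that $\zeta_t\geq\eta$ for an unread block.

Averaging over $u$ and $-u$ replaces the exponential of the linear term by a
hyperbolic cosine, which is at least one. Thus
\begin{equation}
\label{eq:cosh}
  \zeta_t\geq\E_{u,v}\exp\Bigl(-\tfrac{L^2}2\norm{\Pi_t(uv^\top)}_F^2\Bigr).
\end{equation}
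An unread block has been measured only through products. Let $\mat{P}_1$ and
$\mat{P}_2$ project onto the spans of its left and right query vectors. Their
ranks satisfy $b_1+b_2\leq b$, and
$\Pi_t\mat{Z}=\mat{Z}-(\mat{I}-\mat{P}_1)\mat{Z}(\mat{I}-\mat{P}_2)$. Hence
\[
  \norm{\Pi_t(uv^\top)}_F^2
  =1-(1-\norm{\mat{P}_1u}_2^2)(1-\norm{\mat{P}_2v}_2^2)
  \leq\norm{\mat{P}_1u}_2^2+\norm{\mat{P}_2v}_2^2.
\]
The variable $\norm{\mat{P}_1u}_2^2$ is distributed as $U/(U+V)\leq U/V$, where
$U\sim\chi^2_{b_1}$ and $V\sim\chi^2_{d-b_1}$ are independent. The choice
$d=2b+2$ gives $\E[1/V]=1/(d-b_1-2)\leq1/b$. Integrating over $U$ and then
applying Jensen's inequality to $1/V$, we obtain
\[
  \E\exp\Bigl(-\tfrac{L^2}2\norm{\mat{P}_1u}_2^2\Bigr)
  \geq\E\,(1+L^2/V)^{-b_1/2}
  \geq(1+L^2/b)^{-b_1/2}.
\]
The same bound holds for $v$, with $b_2$ in place of $b_1$. Substituting both
into~\eqref{eq:cosh} gives $\zeta_t\geq(1+L^2/b)^{-b/2}=\eta$.
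\end{proof}

\end{document}
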